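# Short proofs of the structure theorems for derangement algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hivert, Luque, Novelli and Thibon used the $(1-\mathbb E)$-transform to construct subalgebras of Solomon's descent algebra, and determined their quivers and $q$-Cartan invariants. We prove both results directly from the matrix rule for the internal product. The subalgebras are sums of two-sided eigenspaces of the top-to-random shuffle, so their closure under multiplication follows from associativity. Their representation theory follows from a short induction on commutators. No result on the representation theory of the descent algebra is assumed. Its quiver and Loewy series follow from the same argument.

## 1. The theorems and their history

Let $K$ be a field of characteristic zero. Let $\mathbf{Sym}=K\langle S_1,S_2,\dots\rangle$ be the free associative algebra with $\deg S_i=i$, and put $S_0=1$. For $I=(i_1,\dots,i_r)$ write $S^I=S_{i_1}\cdots S_{i_r}$. The *internal product* on the homogeneous component $\mathbf{Sym}_n$ is

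$$S^I*S^J=\sum_M S^M. \tag{1}$$

Here $M$ runs over the matrices of nonnegative integers with row sums $I$ and column sums $J$, and $S^M$ is the product of the $S_{m_{ab}}$ read row by row. This product is associative with identity $S_n$, and $(\mathbf{Sym}_n,*)$ is the opposite of the descent algebra of $\mathfrak S_n$ [G, §5]. Juxtaposition, powers, exponentials, brackets and derivations refer to the ordinary product, unless marked with $*$.

Put $x=S_1$ and $\sigma=\sum_{i\ge0}S_i$. Define $y_i\in\mathbf{Sym}_i$ by

$$\sigma=e^x\sum_{i\ge0}y_i,\qquad\text{that is,}\qquad S_m=\sum_{j=0}^m\frac{x^j}{j!}\,y_{m-j}. \tag{2}$$

Then $y_0=1$ and $y_1=0$. By triangularity, $x,y_2,y_3,\dots$ freely generate $\mathbf{Sym}$.

The *$(1-\mathbb E)$-transform* is the algebra endomorphism $S_i\mapsto y_i$. Its image is $B=K\langle y_2,y_3,\dots\rangle$. In [HLNT], $y_i$ is written $S_i^\sharp$ and $B$ is written $\mathcal D^{(0)}$. The *derangement algebras* are

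$$\mathcal D_n^{(k)}=\sum_{j=0}^kS_jB_{n-j}\quad(0\le k\le n),\qquad \mathcal D_n=\mathcal D_n^{(n)}.$$

Larger values of $k$ give $\mathcal D_n$ again.

The main result of [HLNT] has two parts: the construction of these algebras and their representation theory. We use the numbering of the arXiv version.

**Theorem A** ([HLNT, Theorems 2.7 and 2.9, Corollaries 2.11 and 2.12]). *The space $\mathcal D_n^{(k)}$ is closed under $*$ and has identity element $\sum_{j\le k}x^jy_{n-j}/j!$. The map*

$$B_n\times B_{n-1}\times\dots\times B_{n-k}\to\mathcal D_n^{(k)},\qquad (f_0,\dots,f_k)\mapsto\sum_j\frac{x^j}{j!}f_j,$$

*is an isomorphism of algebras for $*$.*

So the representation theory of every $\mathcal D_n^{(k)}$ reduces to that of the algebras $B_n$. We have $B_0=K$ and $B_1=0$. For $n\ge2$, let $\Lambda$ be the set of partitions of $n$ with no part $1$, and let $\ell(\lambda)$ be the number of parts of $\lambda$.

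**Theorem B** ([HLNT, Theorem 2.6 and §2.6]). *Let $A=(B_n,*)$, with radical $R$. Then $A/R\cong K^\Lambda$, and $A$ has a complete set of primitive orthogonal idempotents $(e_\lambda)_{\lambda\in\Lambda}$ with the following properties.*

1. *The quiver of $A$ has one arrow $\lambda\to\mu$ if $\mu$ is obtained from $\lambda$ by adding two unequal parts, and none otherwise.*
2. *The Cartan invariant $c_{\lambda\mu}=\dim(e_\mu*A*e_\lambda)$ vanishes unless $\lambda$ refines or equals $\mu$, and*
$$c_{\lambda\mu}(q):=\sum_{r\ge0}q^r\dim\big(e_\mu*(R^{*r}/R^{*(r+1)})*e_\lambda\big)=c_{\lambda\mu}\,q^{\ell(\lambda)-\ell(\mu)}.$$
3. *The number $c_{\lambda\mu}$ counts the multisets of Lyndon words over $\{2,3,\dots\}$ whose letters together form $\lambda$ and whose sums form $\mu$.*

### Previous proofs

The only proofs of these theorems that I know are those of [HLNT].

Theorem A is derived there from Lemmas 2.1, 2.8 and 2.10 and Proposition 2.2. Three of these are generating-series computations with the coproduct and the splitting formula. They also use an auxiliary alphabet and the centrality of $S_1^m$.

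Theorem B is deduced there from a quoted product formula for Zassenhaus elements [NST], a lemma on radicals of corner algebras, and the corresponding theorem for the full descent algebra. That last theorem contains the difficulty. Its history is as follows.

- Garsia and Reutenauer [GR] found the Cartan invariants, and the quiver already appears in their work as a graph.
- Blessenohl and Laue [BL1, BL2] determined the Loewy series, relating it to the lower central series of the free associative algebra. Schocker [Sc1] deduced the quiver.
- Saliola [Sa] gave a proof through an equivariant quiver presentation of the face algebra of the braid arrangement.
- Bishop and Pfeiffer [BP] gave a short proof for the quiver, within a realization of the descent algebra as a quotient of an algebra of labelled binary forests. That realization rests on Pfeiffer's theory for general Coxeter groups.

### What is new

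The contribution is the two proofs.

- **Theorem A** is reduced to Lemma 1, which identifies $x^jB_{n-j}$ as a two-sided eigenspace of $S_1S_{n-1}$. No coproduct is used. The proof also shows that $\mathcal D_n$ is exactly the centralizer of this element in $\mathbf{Sym}_n$.
- **Theorem B** is reduced to Lemma 3, which yields generators of $A$. The radical, its powers, the quiver and the vanishing statement are read off from these generators together. This replaces all three ingredients used in [HLNT].

Apart from the definition (1) and its associativity, we use only elementary algebra. The exception is the count in Theorem B(3), which uses the Poincaré–Birkhoff–Witt theorem and the Lyndon basis.

Several of the tools are known, and are reproved here. The homomorphism $\partial$ of §2 goes back to [BGR]. The Zassenhaus elements, and the principle behind Lemma 2, come from [KLT]. The idempotents $e_\lambda$ are those of [NST, HLNT]. Replacing a letter by a bracket underlies [BP], and I recall derivations of this kind in the work of Blessenohl and Laue, whose results I quote through [HLNT, NST, Sa]. The spectral projectors of $S_1S_{n-1}$ are found in [HLNT, §4.2], and their corners appear in [HLNT, §3.7], but that element plays no role in the proof of Theorem A there.

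## 2. Proof of Theorem A

The case $n=0$ is trivial, so let $n\ge1$. Put $T=S_1S_{n-1}$, the top-to-random shuffle, and $V_j=x^jB_{n-j}$ for $0\le j\le n$.

Define derivations $\partial$ and $\delta$ of $\mathbf{Sym}$ by

$$\partial x=1,\qquad \delta x=x,\qquad \partial B=\delta B=0.$$

By (2), $\partial\sigma=\sigma$ and $\delta\sigma=x\sigma$. That is, $\partial S_m=S_{m-1}$ and $\delta S_m=S_1S_{m-1}$.

A matrix with row sums $(1,n-1)$ and given column sums is determined by the position of the $1$ in its first row. The same holds with rows and columns exchanged. So (1) gives

$$T*F=x\,\partial F,\qquad F*T=\delta F\qquad(F\in\mathbf{Sym}_n). \tag{3}$$

**Lemma 1.** $V_j=\{F\in\mathbf{Sym}_n:\ T*F=F*T=jF\}$.

*Proof.* By (3), it suffices to show that $F\in\mathbf{Sym}$ lies in $x^jB$ if and only if $x\,\partial F=\delta F=jF$. The "only if" direction is clear.

For the converse, use induction on $j$. The equation $\delta F=jF$ says that every monomial of $F$ in $x,y_2,y_3,\dots$ contains exactly $j$ letters $x$. This settles $j=0$. If $j>0$, put $G=\partial F/j$. Then $F=xG$, so $\delta G=(j-1)G$. Also $jG=\partial(xG)=G+x\,\partial G$, so $x\,\partial G=(j-1)G$. By induction, $G\in x^{j-1}B$. ∎

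**Closure.** By (2), $S_jf\equiv x^jf/j!$ modulo $V_0+\dots+V_{j-1}$ for $f\in B_{n-j}$. Hence

$$\mathcal D_n^{(k)}=V_0\oplus\dots\oplus V_k.$$

Let $F\in V_i$ and $G\in V_j$. Then

$$i\,F*G=F*T*G=j\,F*G,$$

so $F*G=0$ if $i\ne j$. If $i=j$, then $T*F*G=j\,F*G=F*G*T$, so $F*G\in V_j$. Thus $\mathcal D_n^{(k)}$ is the direct product of the algebras $V_0,\dots,V_k$.

**Identity.** By (2), the identity $S_n$ lies in $V_0\oplus\dots\oplus V_n$. Its component $E_j=x^jy_{n-j}/j!$ is therefore the identity of $V_j$. So $E_0+\dots+E_k$ is the identity of $\mathcal D_n^{(k)}$.

**Isomorphism.** Applying $\partial$ to the right side of (1) lowers one positive entry of $M$ by $1$, in all possible ways. For a fixed position $(a,b)$, this produces exactly once each matrix whose margins are $I$ and $J$ with $i_a$ and $j_b$ lowered by $1$. Summing over $(a,b)$ gives

$$\partial(F*G)=\partial F*\partial G.$$

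Hence the bijection $\partial^j:V_j\to B_{n-j}$, which sends $x^jf/j!$ to $f$, is an isomorphism for $*$. This proves Theorem A. ∎

**Remark.** We get $T=T*S_n=\sum_jjE_j$, which is the spectral decomposition of the uniform Tsetlin library in [HLNT, §4.2]. Moreover, $\mathcal D_n$ is the centralizer of $T$ in $\mathbf{Sym}_n$. Indeed, each $V_j$ commutes with $T$. Conversely, if $F$ commutes with $T$, then $F*E_j\in V_j$ by Lemma 1, and $F=\sum_jF*E_j$.

## 3. Proof of Theorem B

### 3.1. Substitutions are right multiplications

Let $\Delta:\mathbf{Sym}\to\mathbf{Sym}\otimes\mathbf{Sym}$ be the algebra homomorphism with $\Delta S_m=\sum_iS_i\otimes S_{m-i}$. An element $p$ is *primitive* if $\Delta p=p\otimes1+1\otimes p$. Brackets of primitive elements are primitive.

In a graded $K$-algebra, a series with constant term $1$ factors uniquely as $e^{a_1}e^{a_2}\cdots$ with $a_i$ homogeneous of degree $i$: solve for the $a_i$ degree by degree. Define the Zassenhaus elements $z_i$ by

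$$\sigma=e^{z_1}e^{z_2}e^{z_3}\cdots.$$

The series $\Delta\sigma=\sigma\otimes\sigma$ has the two factorizations $\prod_i e^{\Delta z_i}$ and $\prod_i e^{z_i\otimes1+1\otimes z_i}$. So each $z_i$ is primitive.

Since $z_1=x$, we have $\sum_iy_i=e^{z_2}e^{z_3}\cdots$. By triangularity, $z_2,z_3,\dots$ freely generate $B$. Thus $A$ has a basis of *words* $z_{i_1}\cdots z_{i_r}$ of degree $n$ with all indices at least $2$. The *type* of a word is the partition formed by its indices.

**Lemma 2.** *Let $\varphi$ be an algebra endomorphism of $\mathbf{Sym}$ that sends each $z_i$ to a primitive element of $\mathbf{Sym}_i$. Then $\varphi(F)=F*\varphi(S_n)$ for all $F\in\mathbf{Sym}_n$.*

*Proof.* Rule (1) says that $S^I*G$ is obtained from $G$ in three steps: apply the iterated coproduct into $\mathbf{Sym}^{\otimes r}$, keep the component of degrees $(i_1,\dots,i_r)$, and multiply the factors. The map $\varphi$ respects the coproduct, the grading and the product. Hence $\varphi(F*G)=F*\varphi(G)$. Take $G=S_n$. ∎

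We make two substitutions. Both have $\varphi(z_1)=0$, so $\varphi(S_n)=\varphi(y_n)$ by (2). They depend on scalar parameters, and we may compare coefficients because $K$ is infinite.

**Idempotents.** If $\lambda\in\Lambda$ has $m_i$ parts equal to $i$, put

$$e_\lambda=\frac{z_2^{m_2}}{m_2!}\,\frac{z_3^{m_3}}{m_3!}\cdots,\qquad\text{so that}\qquad y_n=\sum_{\lambda\in\Lambda}e_\lambda.$$

Take $\varphi(z_i)=t_iz_i$ for $i\ge2$. Comparing coefficients of monomials in the $t_i$ in Lemma 2 gives, for each word $w\in A$,

$$w*e_\lambda=\begin{cases}w&\text{if $w$ has type $\lambda$,}\\0&\text{otherwise.}\end{cases} \tag{4}$$

So the $e_\lambda$ are orthogonal idempotents, and their sum is the identity of $A$.

**Derivations.** For $2\le a<b$, let $d_{ab}$ be the derivation of $B$ that sends $z_{a+b}$ to $[z_a,z_b]$ and kills the other letters. Take $\varphi(z_i)=z_i+t\,d_{ab}z_i$ for $i\ge2$. Comparing coefficients of $t$ in Lemma 2 gives

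$$d_{ab}F=F*g_{ab}\quad(F\in A),\qquad\text{where } g_{ab}=d_{ab}y_n\in A. \tag{5}$$

### 3.2. The key lemma

**Lemma 3.** *Let $N=\sum_{a<b}d_{ab}(A)$. Then $A=\sum_\lambda Ke_\lambda+N$.*

*Proof.* It suffices to show that adjacent letters $z_a,z_b$ in a word of degree $n$ can be exchanged modulo $N$, since sorting a word turns it into a multiple of some $e_\lambda$. So we must show that $u[z_a,z_b]v\in N$ whenever $a<b$ and $u,v$ are words, possibly empty, of total degree $n-a-b$.

Use descending induction on $c=a+b$. There is nothing to prove for $c>n$. By the induction hypothesis, the letter $z_c$ can be exchanged with any neighbour modulo $N$. Moving every $z_c$ next to the bracket, we may assume that our element is $u\,z_c^m[z_a,z_b]\,v$, where $u$ and $v$ do not contain $z_c$. Now

$$d_{ab}\big(u\,z_c^{m+1}v\big)=\sum_{i=0}^m u\,z_c^i[z_a,z_b]z_c^{m-i}\,v\equiv(m+1)\,u\,z_c^m[z_a,z_b]\,v\pmod N.$$

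The left side lies in $N$. Divide by $m+1$. ∎

### 3.3. The radical and the quiver

Each $d_{ab}$ preserves degree and lengthens words by one letter. So any product of $n$ of them kills $A$. Iterating Lemma 3 and using (5), we see that $A$ is spanned by the elements

$$d_{a_rb_r}\cdots d_{a_1b_1}e_\mu=e_\mu*g_{a_1b_1}*\dots*g_{a_rb_r}\qquad(r\ge0). \tag{6}$$

Consider a nonzero element (6). The left side shows that all its words have the same type $\lambda$, obtained from $\mu$ by splitting a part $r$ times. The right side shows that it lies in $e_\mu*A$. By (4), it lies in $e_\mu*A*e_\lambda$, and $r=\ell(\lambda)-\ell(\mu)$.

Since $A$ is the direct sum of the spaces $e_\mu*A*e_\lambda$, each of them is spanned by the elements (6) that it contains. In particular, $c_{\lambda\mu}=0$ unless $\lambda$ refines or equals $\mu$.

The spaces

$$A_r=\bigoplus_{\ell(\lambda)-\ell(\mu)=r}e_\mu*A*e_\lambda\qquad(r\ge0)$$

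therefore have direct sum $A$, and $A_r*A_s\subseteq A_{r+s}$ by orthogonality. Each $g_{ab}=\sum_\mu e_\mu*g_{ab}$ lies in $A_1$. So (6) gives

$$A_0=\bigoplus_\lambda Ke_\lambda,\qquad A_r=(A_1)^{*r}\quad(r\ge1).$$

Thus $\bigoplus_{r\ge1}A_r$ is a nilpotent ideal with quotient $K^\Lambda$. It is therefore the radical $R$, the $e_\lambda$ are primitive, and

$$R^{*r}=\bigoplus_{s\ge r}A_s.$$

This proves part 2.

The number of arrows $\lambda\to\mu$ is $\dim\big(e_\mu*(R/R^{*2})*e_\lambda\big)=\dim(e_\mu*A_1*e_\lambda)$. By (6), it is zero unless $\lambda$ arises from $\mu$ by splitting a part into parts $a<b$. In that case $\lambda$ and $\mu$ determine $a$ and $b$, and the space is spanned by $d_{ab}e_\mu$. This element is nonzero, because the words in its Leibniz expansion are distinct. This proves part 1.

### 3.4. The Cartan numbers

Let $L=\bigoplus_iL_i\subset B$ be the free Lie algebra on $z_2,z_3,\dots$, graded by degree. We use two textbook facts [R].

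- By the Poincaré–Birkhoff–Witt theorem, symmetrizing each factor and multiplying the factors in increasing order is a linear bijection $\bigotimes_i\mathrm S(L_i)\to B$. Here $\mathrm S$ denotes the symmetric algebra.
- $L$ has a basis indexed by the Lyndon words, and each basis element is a combination of rearrangements of its word.

Let $\mu$ have $m_i$ parts equal to $i$, and let $U_\mu$ be the image of $\bigotimes_i\mathrm S^{m_i}(L_i)$. Then $A=\bigoplus_\mu U_\mu$.

By polarization, $U_\mu$ is spanned by the products $p_2^{m_2}p_3^{m_3}\cdots$ with $p_i\in L_i$. Such a product is a multiple of $\varphi(e_\mu)$, where $\varphi(z_1)=0$ and $\varphi(z_i)=p_i$. So Lemma 2 gives $U_\mu\subseteq e_\mu*A$. Since also $A=\bigoplus_\mu e_\mu*A$, equality holds.

By (4), $e_\mu*A*e_\lambda$ is the part of $U_\mu$ of type $\lambda$. Counting it in the Lyndon basis gives part 3. This proves Theorem B. ∎

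## 4. Two further applications of the argument

This section is not needed for Theorems A and B.

**The full descent algebra.** In §3, allow the letter $z_1$ and the index $a=1$, drop the condition $\varphi(z_1)=0$, and replace $B$ and $y_n$ by $\mathbf{Sym}$ and $S_n$. No other change is needed. So Theorem B holds for $\mathbf{Sym}_n$, with all partitions of $n$ and with Lyndon words over $\{1,2,\dots\}$. This recovers the Cartan invariants, Loewy layers and quiver found in [GR, BL2, Sc1].

**The Solomon–Tits algebra.** Let $W_n$ have as basis the ordered set partitions of $[n]$. The product $(X_1,\dots,X_r)*(Y_1,\dots,Y_s)$ lists the nonempty sets $X_a\cap Y_b$ row by row. Embed $\mathbf{Sym}_n$ by sending $S^I$ to the sum of the ordered set partitions with block sizes $I$.

Theorem 3.5 of [HLNT], deduced there from Schocker's results on $W_n$ (see [Sc2]), describes $W_n*y_n$. Its vertices are the set partitions without singletons, and its arrows merge two blocks. Its $q$-Cartan invariant $c_{\alpha\beta}(q)$ vanishes unless $\alpha$ refines or equals $\beta$, and then

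$$c_{\alpha\beta}(q)=q^{\ell(\alpha)-\ell(\beta)}\prod_{X\in\beta}(m_X-1)!,$$

where $m_X$ is the number of blocks of $\alpha$ inside $X$.

To obtain this from §3, take free generators $S_X$ for $\emptyset\ne X\subseteq[n]$, with $S_\emptyset=1$ and $\Delta S_X=\sum_{Y\subseteq X}S_Y\otimes S_{X\setminus Y}$. Give $S_X$ the indicator vector of $X$ as multidegree. In this algebra and its tensor powers, discard all components whose total multidegree has an entry greater than $1$. Then $W_n$ is the component of multidegree $(1,\dots,1)$, and its product has the three-step description used in Lemma 2. The argument now runs as follows.

1. Factor $\sum_XS_X=e^{Z_1}e^{Z_2}\cdots$, and split $Z_i=\sum_{|X|=i}z_X$ by multidegree. The $z_X$ are primitive generators, and Lemma 2 holds for substitutions preserving multidegree.
2. The element $y_n$ is the image of $S_{[n]}$ under the substitution that kills the $z_X$ with $|X|=1$ and fixes the others. So $W_n*y_n$ is spanned by the words in the $z_X$ with $|X|\ge2$. Types are now set partitions.
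3. Let $e_\alpha$ be the part of $y_n$ of type $\alpha$; its coefficients sum to $1$. For each unordered pair of disjoint sets $X,Y$ of size at least $2$, choose an order and let $d_{XY}$ be the derivation sending $z_{X\cup Y}$ to $[z_X,z_Y]$ and killing the other letters. The same substitutions give (4) and (5).
4. No letter is repeated, so Lemma 3 is immediate: $u[z_X,z_Y]v=d_{XY}(u\,z_{X\cup Y}\,v)$. Hence the elements (6) span. Together with (4), this shows that $y_n$ is a two-sided identity.
5. Sections 3.3 and 3.4 now apply, with $L$ graded by multidegree. There are $(m-1)!$ Lyndon words using each of $m$ given letters exactly once, which gives the stated formula.

## References

[BGR] F. Bergeron, A. M. Garsia, C. Reutenauer, Homomorphisms between Solomon's descent algebras, *J. Algebra* 150 (1992), 503–519.

[BP] M. Bishop, G. Pfeiffer, On the quiver presentation of the descent algebra of the symmetric group, arXiv:1206.0327.

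[BL1] D. Blessenohl, H. Laue, On the descending Loewy series of Solomon's descent algebra, *J. Algebra* 180 (1996), 698–724.

[BL2] D. Blessenohl, H. Laue, The module structure of Solomon's descent algebra, *J. Aust. Math. Soc.* 72 (2002), 317–333.

[G] I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh, J.-Y. Thibon, Noncommutative symmetric functions, *Adv. Math.* 112 (1995), 218–348.

[GR] A. M. Garsia, C. Reutenauer, A decomposition of Solomon's descent algebra, *Adv. Math.* 77 (1989), 189–262.

[HLNT] F. Hivert, J.-G. Luque, J.-C. Novelli, J.-Y. Thibon, The $(1-\mathbb E)$-transform in combinatorial Hopf algebras, *J. Algebraic Combin.* 33 (2011), 277–312; arXiv:0912.0184.

[KLT] D. Krob, B. Leclerc, J.-Y. Thibon, Noncommutative symmetric functions II: Transformations of alphabets, *Internat. J. Algebra Comput.* 7 (1997), 181–264.

[NST] J.-C. Novelli, F. Saliola, J.-Y. Thibon, Representation theory of the higher order peak algebras, arXiv:0906.5236.

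[R] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

[Sa] F. Saliola, On the quiver of the descent algebra, *J. Algebra* 320 (2008), 3866–3894.

[Sc1] M. Schocker, The descent algebra of the symmetric group, *Fields Inst. Commun.* 40 (2004), 145–161.

[Sc2] M. Schocker, The module structure of the Solomon–Tits algebra of the symmetric group, *J. Algebra* 301 (2006), 554–586.
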